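# Rainbow Turán densities are algebraic for graphs but not for multigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im, Kim, Lee and Seo conjectured that every rainbow Turán density is algebraic, and proved this for trees. We prove the conjecture for all simple graphs. It follows from a structure theorem: every Pareto-optimal limit of rainbow-$H$-free graph systems is a blow-up of a finite template. For multigraphs, which the conjecture also covers, we disprove it: there is a multigraph whose rainbow Turán density is transcendental for every large number of colours. Whether the density is at least a given algebraic number is decidable for graphs and undecidable for multigraphs.

## 1. Introduction

A *system* with $k$ colours is a tuple $(G_1,\dots,G_k)$ of simple graphs on a common set of $n$ vertices. A pair *carries* colour $c$ if it is an edge of $G_c$. The *density* of $c$ is $2e(G_c)/n^2$. A copy of a loopless multigraph $H$ is *rainbow* if its edges come from distinct $G_c$. Let $\mathrm{ex}^*_k(n,H)$ be the maximum of $\min_c e(G_c)$ over systems with no rainbow $H$. Im, Kim, Lee and Seo [8] proved that the *rainbow Turán density*
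$$\pi_k^*(H)=\lim_{n\to\infty}\mathrm{ex}^*_k(n,H)\Big/\binom n2$$
exists for every multigraph $H$. They conjectured that it always comes from a polynomial optimization problem and is algebraic.

### Previous results

The conjecture was proved for trees in [8], by showing that some extremal system has finitely many parts. Aharoni et al. [1] proved that $\pi_3^*(K_3)=(52-4\sqrt7)/81$. Falgas-Ravry, Markström and Räty [7] determined which triples of densities force a rainbow triangle.

For cliques and other colour-critical graphs with sufficiently many colours, the value is the ordinary Turán density. This follows from work of Keevash, Saks, Sudakov and Verstraëte [9] and its extensions, surveyed in [12]. Values for short paths appear in [4, 3]. To our knowledge, algebraicity was open even for $\pi_6^*(K_4)$.

For hypergraphs of uniformity at least three, Li, Liu and Liu recently obtained transcendence and undecidability results, and Li and Liu strengthened the latter; see [10]. We do not use these results.

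### New results

We allow the colours of the forbidden graphs to be prescribed. Let $\mathcal F$ be a finite family of simple graphs $F$, each with at least one edge and an injective colouring $\psi:E(F)\to[k]$. A system is *free* if it contains no colour-preserving copy of a member of $\mathcal F$. To forbid a rainbow $H$, take all injective colourings of $H$. Let $\mathcal D\subseteq[0,1]^k$ be the set of limits of density vectors of free systems whose orders tend to infinity.

A *template* is a tuple $(A_1,\dots,A_k)$ of symmetric $0/1$ matrices of the same finite order, with arbitrary diagonals. A *blow-up* replaces the indices by vertex sets, and puts colour $c$ on all pairs between the $i$th and $j$th sets whenever $(A_c)_{ij}=1$. The template is *free* if all its blow-ups are free.

A *graphon system* is a tuple $W=(W_1,\dots,W_k)$ of symmetric measurable functions $[0,1]^2\to[0,1]$. Its density vector is $(\iint W_c)_c$. It is *free* if
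$$t(F,W):=\int\prod_{uv\in E(F)}W_{\psi(uv)}(x_u,x_v)\,dx=0\qquad\text{for all }F\in\mathcal F.$$
A free $W$ is *Pareto optimal* if no other vector in $\mathcal D$ is coordinatewise at least its density vector.

**Theorem 1.**

(a) Every Pareto-optimal free graphon system is almost everywhere equal to a tuple of $\{0,1\}$-valued step functions with finitely many steps.

(b) For every $\alpha\in\mathcal D$ there are a free template $(A_c)$ and a probability vector $x$ with $x^{\mathsf T}A_cx\ge\alpha_c$ for all $c$.

**Corollary 2.** Let $H$ be a simple graph with at least one edge, and let $k\ge1$.

(a) Some rainbow-$H$-free template satisfies $\pi_k^*(H)=\max_x\min_c x^{\mathsf T}A_cx$. In particular, $\pi_k^*(H)$ is algebraic.

(b) The limiting maximum product of the densities is algebraic, and their limiting maximum sum is rational.

(c) There is an algorithm that, given $H$, $k$ and a real algebraic number $\alpha$, decides whether $\pi_k^*(H)\ge\alpha$.

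**Theorem 3.**

(a) There is a multigraph $H$ such that $\pi_k^*(H)$ is transcendental for all sufficiently large $k$.

(b) For multigraphs $H$, the decision problem in Corollary 2(c) is undecidable.

No colours are prescribed in Theorem 3. Thus the conjecture is settled both for graphs and for multigraphs. Our proof of Theorem 1 gives no bound on the number of steps, and it does not evaluate particular densities such as $\pi_6^*(K_4)$.

Section 2 proves the positive results. Sections 3 and 4, which are independent of it, prove Theorem 3.

## 2. Simple graphs

The idea is that a forbidden graph uses each colour only once. Suppose two sequences of vertices are joined term by term in colour $c$. Then their limits can be joined *completely* in colour $c$ without creating a forbidden graph. We show that this improves any system with infinitely many kinds of vertices.

### 2.1 Set-up

The closed set $\mathcal D$ is exactly the set of density vectors of free graphon systems. One inclusion follows from the compactness theorem and counting lemma for graph systems [8, Section 2]: every sequence of systems has a subsequence along which all the densities $t(F,\cdot)$ converge to those of a graphon system.

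For the other inclusion, take a free graphon system on any probability space. Sample $n$ points, and put each colour $c$ on each pair independently with probability $W_c$. The result is almost surely free, and its densities converge to those of $W$.

Hence every vector in $\mathcal D$ is dominated by the density vector of a Pareto-optimal system, and Theorem 1(a) implies (b).

Fix a Pareto-optimal $W$ on $\Omega=[0,1]$, with Lebesgue measure $\mu$. Replacing each $W_c$ by the indicator of $\{W_c>0\}$ preserves freeness, so we may take $W$ to be $\{0,1\}$-valued.

Call a colour *settled* if $W_c$ is almost everywhere a finite step function. Partition $\Omega$ into finitely many *classes* so that all settled colours are constant on products of classes. A function is *balanced* if it is bounded and has integral zero on every class. Put
$$\deg(x)=\Big(\int W_c(x,y)\,dy\Big)_{c\in[k]},\qquad L=\Big\{\int f\deg\,d\mu: f\text{ balanced}\Big\}.$$
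Then $L$ is a subspace of $\mathbb R^k$.

Let $X$ be the space of $k$-tuples of measurable functions $\Omega\to[0,1]$, with the weak $L^2$ topology. It is compact and metrizable; fix a metric. Write $w(x)=(W_c(x,\cdot))_c\in X$. We use two facts about $[0,1]$-valued functions.

* **(W1)** For bounded measurable $K$, the integral $\int K(x_1,\dots,x_d)\prod_i f_i(x_i)\,dx$ is jointly weakly continuous in $f_1,\dots,f_d$. To see this, approximate $K$ in $L^1$ by sums of products of one-variable functions.
* **(W2)** Weak convergence to a $\{0,1\}$-valued function implies $L^1$ convergence.

A *germ* with limit $g\in X$ is a sequence $(A_n)$ of positive-measure subsets of one class such that $\sup_{x\in A_n}\operatorname{dist}(w(x),g)\to0$. A colour $c$ is *loose* if there are germs $(A_n)$ and $(B_n)$, the first with limit $g$, such that for all $n$,
$$g_c<1\text{ on }B_n,\qquad \int_{A_n\times B_n}W_c>0.\tag{1}$$
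A settled colour is not loose.

### 2.2 Two lemmas

**Lemma 4.** Suppose $\lambda\in\mathbb R^k_{\ge0}$ is orthogonal to $L$, and its support $J$ contains an unsettled colour. Then $J$ contains a loose colour.

*Proof.* Orthogonality says that $\lambda\cdot\deg$ is almost everywhere constant on each class. We ignore the exceptional null set.

Let $w_J$ consist of the coordinates of $w$ in $J$. If $w_J$ took only finitely many values off a null set, symmetry would make every $W_c$ with $c\in J$ a finite step function. So, by compactness of $X$, there are a class $V$ and a point $g\in X$ such that all the sets
$$A_n=\{x\in V:\operatorname{dist}(w(x),g)<1/n,\ w_J(x)\ne g_J\}$$
have positive measure. The weighted degree is weakly continuous and is constant on $V$. Therefore
$$\sum_{c\in J}\lambda_c\int\big(W_c(x,y)-g_c(y)\big)\,dy=0\qquad(x\in A_n).$$
Since $w_J(x)\neq g_J$, some $c\in J$ has $W_c(x,\cdot)>g_c$ on a set of positive measure. After passing to a subsequence, one fixed $c\in J$ satisfies $\int_{A_n\times\{g_c<1\}}W_c>0$ for all $n$.

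Split $\{g_c<1\}$ into finitely many pieces, each lying in one class and having $w$-image of diameter less than $1/n$. One piece $B_n$ satisfies (1). Along a further subsequence, $(B_n)$ is a germ. ∎

**Lemma 5.** Suppose some $\ell\in L$ has $\ell_c>0$ for every colour $c$ that is neither settled nor loose. Then there is a free graphon system in which each settled colour has the same density as in $W$, and each unsettled colour has strictly larger density.

*Proof.* List the loose colours as $c_1,\dots,c_m$. Choose germs $(A_n^{2j-1})$ and $(A_n^{2j})$ witnessing (1) for $c_j$, and let $g^r$ be the limit of $(A_n^r)$.

Call a colour $c$ *sharp* if all the functions $g_c^r$ are almost everywhere $\{0,1\}$-valued. We may shrink the sets while preserving (1), and then pass to a subsequence, so that for every sharp $c$,
$$g^r_c\equiv\tau_c(r,s)\in\{0,1\}\quad\text{on }A_n^s,\tag{2}$$
where $\tau_c(r,s)$ does not depend on $n$. If $c_j$ is sharp, then $\tau_{c_j}(2j-1,2j)=0$.

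**Step 1: new points.** For each $r\le 2m$, add two points $z_r,z_r'$ of *index* $r$ to the class of the germ $(A_n^r)$. Extend $W$ symmetrically to $W'$ as follows.

* For sharp $c$ and $y\in\Omega$, put $W'_c(z_r,y)=W'_c(z'_r,y)=g_c^r(y)$.
* For sharp $c$, the value between new points of indices $r\le s$, including on the diagonal, is $\tau_c(r,s)$. There is one exception: $W'_{c_j}(z_{2j-1},z_{2j})=1$ whenever $c_j$ is sharp.
* For nonsharp $c$ and $y\in\Omega$, put $W'_c(z'_r,y)=\lceil g_c^r(y)\rceil$. All other new values of $W_c'$ are zero.

We claim that $W'$ is free, whatever masses the new points receive.

Suppose not. Then there are $F\in\mathcal F$ and a map from a set $U_0\subseteq V(F)$ to the new points that contributes positively to $t(F,W')$. Let $r(u)$ be the index assigned to $u\in U_0$. Call an edge *special* if it has a sharp colour $c_j$ and is mapped to $z_{2j-1}z_{2j}$. Since $\psi$ is injective, there is at most one special edge for each $j$.

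We can therefore order $U_0$ by nondecreasing index so that the ends of each special edge are consecutive. Divide $U_0$ into *blocks*: the special pairs and the remaining single vertices. For an initial union of blocks $U$, put
$$I(U)=\int\prod_{\substack{uv\in E(F)\\u\in U,\ v\notin U}}g^{r(u)}_{\psi(uv)}(x_v)\prod_{\substack{uv\in E(F)\\u,v\notin U}}W_{\psi(uv)}(x_u,x_v)\prod_{v\notin U}dx_v.$$
We have $I(U_0)>0$. We show that positivity survives removal of the last block $B$ of $U$.

In $I(U\setminus B)$, restrict $x_u$ to $A_n^{r(u)}$ for each $u\in B$. An edge from $u'\in U\setminus B$ to $u\in B$ has a sharp colour $c$ and is not special. Hence $\tau_c(r(u'),r(u))=1$, and by (2) its factor equals $1$.

Suppose $B=\{u\}$. As $F$ is simple, distinct edges at $u$ lead to distinct variables. By (W1), the integral over the variables outside $U$ tends to $I(U)$ as $n\to\infty$, uniformly in $x_u$.

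Suppose $B=\{u,v\}$ is special, with colour $c_j$. Restrict further to $W_{c_j}(x_u,x_v)=1$, which leaves positive measure by (1). Every edge at $u$ or $v$ has a sharp colour, since the points $z_r$ see no other colours. By (W2), the remaining integral again tends uniformly to $I(U)$.

In both cases $I(U\setminus B)>0$. Eventually we obtain $t(F,W)=I(\emptyset)>0$, a contradiction. This proves the claim.

**Step 2: moving mass.** For signed measures on the enlarged space, write $Q_c(\nu,\nu')=\iint W'_c\,d\nu\,d\nu'$. Put $\zeta_r=\sigma\delta_{z_r}+(1-\sigma)\delta_{z'_r}$. Fix $\sigma\in(0,1)$ so small that
$$\gamma_c:=\sum_r\Big(Q_c(\mu,\zeta_r)-\int g_c^r\Big)$$
is positive for every nonsharp $c$. For sharp $c$ we have $\gamma_c=0$.

Let $\mu^r_n$ be the uniform probability measure on $A_n^r$. For sharp $c$, (2) gives
$$\lim_{n'\to\infty}Q_c(\mu^s_{n'},\mu^r_n)=\tau_c(s,r).$$
Given $N$, choose $2mN$ integers $N<n_1<n_2<\cdots$, each sufficiently large in terms of the earlier ones. Let $p_r$ be the average of $\mu^r_n$ over the $r$th group of $N$ consecutive terms. For sharp $c$ we then have
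$$\begin{aligned}Q_c(\zeta_r,p_s)&=\tau_c(r,s)&&\text{for all }r,s,\\ Q_c(p_r,p_s)&=\tau_c(s,r)+O(1/N)&&\text{for }r\le s.\end{aligned}$$
Set $\nu_0=\sum_r(\zeta_r-p_r)$. In the expansion of $Q_c(\nu_0,\nu_0)$ all the $\tau$-terms cancel, and only the exceptional values remain:
$$Q_c(\nu_0,\nu_0)=2\sigma^2\,\mathbf 1[c\text{ is loose}]+O(1/N)\qquad(c\text{ sharp}).\tag{3}$$

For every colour, $Q_c(\mu,\nu_0)=\gamma_c+e_c$, where
$$e=\sum_r\Big(\int g^r\,d\mu-\int\deg\,dp_r\Big).$$
The vector $e$ tends to zero as $N\to\infty$. It lies in $L$, because $\mu_n^r-p_r$ has a balanced density, $\int\deg\,d\mu_n^r\to\int g^r\,d\mu$, and $L$ is closed.

As $L$ is finite-dimensional, we can write $e=\int f\deg\,d\mu$ with $f$ balanced and $\|f\|_\infty\to0$ as $N\to\infty$. Put $\nu=\nu_0-f\mu$. Then $Q_c(\mu,\nu)=\gamma_c$ exactly, and (3) holds for $\nu$ with error $o(1)$.

Scale $\ell$ so that $|\ell_c|<\sigma^2$ for all $c$, and write $\ell=\int h\deg\,d\mu$ with $h$ balanced. Fix $N$ so large that $Q_c(\nu,\nu)+2\ell_c>0$ for every unsettled sharp $c$. For small $\varepsilon>0$,
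$$\mu_\varepsilon=\mu+\varepsilon\nu+\varepsilon^2h\mu$$
is a probability measure that gives every class its original mass. Moreover,
$$Q_c(\mu_\varepsilon,\mu_\varepsilon)=Q_c(\mu,\mu)+2\varepsilon\gamma_c+\varepsilon^2\big(Q_c(\nu,\nu)+2\ell_c\big)+O(\varepsilon^3).$$
So every unsettled colour gains density. A settled colour is still constant on products of classes, so its density is unchanged. ∎

### 2.3 Conclusions

*Proof of Theorem 1.* Suppose some colour is unsettled. Let $J_0$ be the set of colours that are neither settled nor loose. By Lemma 5 and Pareto optimality, $J_0$ is nonempty and no vector of $L$ is positive on all of $J_0$.

Separate the projection of $L$ to $\mathbb R^{J_0}$ from the open positive orthant. This gives a nonzero $\lambda\ge0$ that is supported on $J_0$ and orthogonal to $L$, contradicting Lemma 4. ∎

*Proof of Corollary 2.* The minimum, product and sum are continuous and monotone, so Theorem 1 shows that each attains its maximum over $\mathcal D$ on a template. That template has blow-ups of every large order. The maximum is definable without parameters in the ordered field $\mathbb R$, so it is algebraic by the Tarski–Seidenberg theorem.

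For the sum, restrict $A=\sum_cA_c$ to the support of an optimal $x$. The optimal value $\lambda$ satisfies $Ax=\lambda\mathbf1$ and $\mathbf1^{\mathsf T}x=1$. This linear system has a rational solution $(x',\lambda')$, and $\lambda=x'^{\mathsf T}Ax=\lambda'$.

For (c), sample $n$ vertices from an optimal template. Each $e(G_c)/\binom n2$ has variance at most $1/n$, so Chebyshev's inequality gives
$$\mathrm{ex}_k^*(n,H)\Big/\binom n2\ge\pi_k^*(H)-\sqrt{2k/n}.$$
Run two searches in parallel. The first uses Tarski's algorithm to look for a free template of value at least $\alpha$. The second looks for an $n$ with $\mathrm{ex}_k^*(n,H)/\binom n2<\alpha-\sqrt{2k/n}$. The first succeeds exactly when $\pi_k^*(H)\ge\alpha$, and the second exactly when $\pi_k^*(H)<\alpha$. ∎

## 3. Labelled problems

A *labelled problem* consists of labels $1,\dots,t$, positive integer weights $\beta_1,\dots,\beta_t$, and a list of forbidden edge-labelled complete graphs with between $2$ and $h$ vertices. An edge-labelled complete graph is *admissible* if it contains none of them. Write $\beta(uv)$ for the weight of the label on $uv$. The problem *has value* $\Lambda$ if both of the following hold.

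* **(V1)** For every admissible graph and every probability vector $x$ on its vertices,
$$\sum_ux_u^2+\sum_{u\ne v}\beta(uv)x_ux_v\le\Lambda,$$
where the second sum is over ordered pairs.
* **(V2)** There are admissible graphs, with orders tending to infinity, whose average edge weights tend to $\Lambda$.

**Proposition 6.**

(a) Some labelled problem has a transcendental value.

(b) From a nonempty finite set of Wang tiles, one can compute a labelled problem that has a value $\Lambda\le 5+(3-\sqrt5)/2$, with equality exactly when the tiles tile the plane.

*Proof.* Let $a_0,a_1,\ldots\in\{1,2\}$. Let $M$ be the infinite tridiagonal matrix with $M_{ii}=2+a_i$ and $M_{i,i\pm1}=-1$. Let $M_n$ be its restriction to $\{0,\dots,n\}$, and put
$$\gamma_n=\max_y\,(2y_0-y^{\mathsf T}M_ny)=(M_n^{-1})_{00}.$$
The unique maximizer $y=M_n^{-1}e_0$ has positive entries, so $\gamma_n$ is strictly increasing. All row sums of $M_n$ are at least $1$, so $\sum_i y_i\le1$.

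Gaussian elimination gives $\gamma_n=1/D_0$, where $D_n=2+a_n$ and $D_i=2+a_i-1/D_{i+1}$. In continued fraction notation, the recursion reads $D_i-1=[a_i;1,D_{i+1}-1]$. Hence
$$\gamma_\infty:=\lim_n\gamma_n=\frac1{1+[a_0;1,a_1,1,a_2,1,\dots]}.\tag{4}$$

**The labels.** A *position* is an integer $i\ge0$. Its *type* is $(i\bmod6,\ a_i,\ \mathbf1[i=0])$, so there are at most $13$ types. The *basic label* of two positions $i,j$, possibly equal, records the unordered pair of their types and their *distance* $\min(|i-j|,2)$. Give it weight
$$5+\mathbf1[i=0]+\mathbf1[j=0]-M_{ij}\ \ge1.$$
A label is a basic label together with a *mark*, which does not affect the weight.

A *placement* of a labelled complete graph assigns positions to its vertices so that the basic labels are correct and the marks obey the following rule.

* For (a), let $(a_i)$ be the Thue–Morse sequence: $a_0=1$, $a_{2i}=a_i$ and $a_{2i+1}=3-a_i$. A pair is marked exactly when one position is twice the other.
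* For (b), let all $a_i=1$. Pairs whose positions have opposite parity are marked by tiles. Suppose $u,u',u''$ have positions $i,i+1,i+2$, and the position of $v$ has parity opposite to $i$. Then the tile on $u''v$ must fit to the right of the tile on $uv$ if $i$ is even, and above it if $i$ is odd.

Forbid all labelled complete graphs on at most $20$ vertices that have no placement.

**Structure.** The vertices of an admissible graph can be given types so that every set of at most ten vertices has a type-preserving placement. This is clear if there are at most $20$ vertices. Otherwise some pair $u_0u_1$ has a label with two equal types. The label on $u_0v$ then determines the type of $v$ in every placement that includes $u_0,u_1,v$.

It follows that distance zero is an equivalence relation, and that basic labels depend only on its classes. Each class has at most one successor, meaning a class at distance one whose residue modulo $6$ is larger by one. Likewise it has at most one predecessor. At most one class has the type of position $0$, and this class has no predecessor.

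Thus the distance-one graph on the classes has maximum degree at most two. The component of the class of position $0$, if present, is a path. Choose representatives $v_0,\dots,v_n$ along it, and call this a *root path*.

In (a), we claim that the type of $v_i$ has middle coordinate $a_i$. We first show that $v_iv_{2i}$ is marked for $1\le i\le n/2$. For $i\le2$, this follows by placing $v_0,\dots,v_{2i}$. For $i\ge3$, take a placement with $v_{i-2},v_{i-1},v_i$ at $p,p+1,p+2$ and $v_{2i-4},\dots,v_{2i}$ at $p',\dots,p'+4$. By induction, both $\{p,p'\}$ and $\{p+1,p'+2\}$ are marked. This forces $p'=2p$, so $v_iv_{2i}$ is marked.

Marked pairs have equal middle coordinates, whereas $v_{2i}$ and $v_{2i+1}$ have different ones. The claim follows by induction. In (b) the same claim is trivial.

**The value.** Let $n^*\le\infty$ be the supremum of the lengths of root paths. We show that the value is $5+\gamma_{n^*}$.

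Given $x$, let $y$ list the weights of the classes, with $y_0$ the weight of the class of position $0$ (zero if it is absent). The form in (V1) is at most $5+2y_0-y^{\mathsf T}M'y$. Here $M'$ has diagonal entries at least $3$, has entry $-1$ for classes at distance one, and restricts to $M_n$ on the root path. Its other components are positive definite by diagonal dominance. This proves (V1).

For (V2), take a root path of length $n\ge1$ and let $y=M_n^{-1}e_0$. Put a proportion $y_i$ of a large vertex set at position $i$. Put the remaining vertices at distinct odd positions greater than $n+1$. In (a), the positions determine the marks. In (b), copy the tiles from the root path, treating every remaining vertex as $v_1$. This is a placement, and the average weight tends to $5+\gamma_n$.

In (a) we have $n^*=\infty$. The partial quotients in (4) form an automatic sequence that is not eventually periodic. Bugeaud [6] proved that every such continued fraction is transcendental.

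In (b), root paths of length $2m-1$ correspond to tilings of an $m\times m$ square: put the tile on $v_{2i}v_{2j+1}$ at $(i,j)$. By compactness, $n^*=\infty$ exactly when the plane can be tiled. Finally, (4) gives $\gamma_\infty=(3-\sqrt5)/2$. ∎

The next section proves the following transfer theorem.

**Theorem 7.** From a labelled problem with $t\ge2$ labels, one can compute a multigraph $H$ and positive integers $s,N,q,r,k_0$ with the following property. If the problem has value $\Lambda$, then for all $k\ge k_0$,
$$\pi_k^*(H)=1-\frac1{r-1+(1-T_k^{-2})^{-1}},\tag{5}$$
where
$$T_k=k-q+\theta^{-1/2},\qquad\theta=\frac1t\Big(1-\frac1s+\frac{\Lambda}{sN}\Big).$$

*Proof of Theorem 3.* The right side of (5) is strictly increasing in $\Lambda$, and it is algebraic exactly when $\Lambda$ is. Apply Proposition 6. For (b), use Berger's theorem [5] that it is undecidable whether a finite set of Wang tiles tiles the plane. ∎

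## 4. Proof of the transfer theorem

We first simulate the labels by disjoint sets of colours, using a finite forbidden family. We then allow arbitrarily many colours. Finally we replace the family by one multigraph.

A *bundle* of size $j$ consists of $j$ parallel edges. A *rainbow image* of a multigraph is defined like a rainbow copy, except that nonadjacent vertices may be identified. Forbidding rainbow images instead of rainbow copies does not change $\pi_k^*$ [8, Section 4].

**Lemma 8.** For $r\ge2$ and $j\ge1$, put $\eta(r,j)=1/(r^2(j+3))$. Let a $K_{r+1}$-free graph have positive vertex weights summing to $1$, and suppose every neighbourhood has weight at least $1-1/r-\eta(r,j)$. Then the graph has a partition into independent sets $V_1,\dots,V_r$ such that any $j$ or fewer vertices outside $V_i$ have a common neighbour in $V_i$.

*Proof.* Write $\eta=\eta(r,j)$. The Andrásfai–Erdős–Sós theorem [2] says that an $n$-vertex $K_{r+1}$-free graph of minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite. Apply it to a large blow-up approximating the weights.

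Each part has weight at most $1/r+\eta$, hence at least $1/r-(r-1)\eta$. So each vertex misses weight at most $r\eta$ outside its own part. The conclusion follows from $jr\eta<1/r-(r-1)\eta$. ∎

### 4.1 A finite family

Choose integers $m$, $s$, $N$ in this order, with $m$ and $N$ odd. Each is taken sufficiently large in terms of the labelled problem and the earlier choices. All requirements below are explicit inequalities, and $1\le\Lambda\le\max_\ell\beta_\ell$, so the choices are computable. Put
$$w_\ell=N(m+2\ell),\qquad b_\ell=\beta_\ell(m+2\ell),\qquad q=\sum_\ell w_\ell,$$
$$b=\max_\ell b_\ell,\qquad P=b+2,\qquad R=P(s+h)^2.$$
Note that $b$ does not depend on $s$ or $N$, and that $R$ does not depend on $N$. Partition $[q]$ into *palettes* $C_1,\dots,C_t$ of the odd sizes $w_1,\dots,w_t$.

A *model* is a $q$-colour system with the following properties.

* The colours on each pair lie in one palette.
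* The vertices are divided into $s$ possibly empty parts, each equipped with an admissible labelling.
* A pair inside a part with label $\ell$ carries at most $b_\ell$ colours, all from $C_\ell$.

Call a multigraph *small* if it has at most $q+2$ edges and every component has at least two edges. Let $\mathcal B$ be the family of small multigraphs that have no rainbow copy in any model. This family is finite. It is computable because induced subsystems of models are models.

Call a system *clean* if it has no rainbow image of a member of $\mathcal B$. By definition:

> **(∗)** A small multigraph with a rainbow image in a clean system has a rainbow copy in some model.

**Lemma 9.** There are arbitrarily large models in which every colour has density $\theta+o(1)$. Every clean $q$-colour system has a colour of density at most $\theta$.

*Proof.* Take $s$ equal parts labelled as in (V2). Along a subsequence, label $\ell$ has a limiting frequency $\rho_\ell$. Give each inside pair with label $\ell$ a uniformly random $b_\ell$-subset of $C_\ell$. Independently give each crossing pair one whole palette, choosing $C_\ell$ with probability
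$$p_\ell=\frac{\theta-\beta_\ell\rho_\ell/(sN)}{1-1/s}.$$
These numbers are nonnegative and sum to $1$. With high probability every colour has density $\theta+o(1)$.

For the second assertion, suppose that every colour of a clean system has density greater than $\theta$. Note that $\theta>1/(t+1)$.

**Step 1: the colours fall into $t$ groups.** Let $\Gamma$ be the graph on $[q]$ in which two colours are adjacent if some pair carries both. Since the palettes have odd sizes, no model has a rainbow matching of $(q-t)/2+1$ double edges. By (∗), the matching number of $\Gamma$ is at most $(q-t)/2$.

The Tutte–Berge formula [11] now gives a set $X$ such that $\Gamma-X$ has at least $|X|+t$ components. Colours from different components are edge-disjoint, so there are at most $t$ components. Hence $X=\emptyset$, and $\Gamma$ has exactly $t$ components $K_1,\dots,K_t$.

Let $\kappa_\ell$ be the largest number of colours of $K_\ell$ on one pair. If $uv$ carries $j$ colours, all in $K_\ell$, put $\omega(uv)=j/\kappa_\ell$. Put $\omega=0$ on the diagonal. Let $x$ maximize $\sum_{u,v}\omega(uv)x_ux_v$ over probability vectors, and let $\lambda$ be the maximum. Comparison with uniform weights gives
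$$1\ge\lambda>\theta\sum_\ell|K_\ell|/\kappa_\ell\ge t\theta.\tag{6}$$
It follows that
$$\sum_\ell(|K_\ell|-\kappa_\ell)\le q(1/\theta-t)\le qt/(s-1).$$

Apply (∗) to disjoint bundles of sizes $\kappa_\ell$, omitting those of size one. Their copy in a model leaves at most $qt/(s-1)+t<w_1/2$ colours unused. So every palette is used by exactly one bundle. After renumbering the components,
$$q/(4t)\le w_1/2\le\kappa_\ell\le w_\ell.\tag{7}$$

**Step 2: the groups are exactly the palettes.** Call a pair *heavy* if it carries at least $R$ colours. There is no heavy $K_{s+1}$. Otherwise, choosing colours greedily would give a rainbow $K_{s+1}$ with all multiplicities $P$, which no model contains.

By optimality of $x$, each vertex $u$ in its support has $\sum_v\omega(uv)x_v=\lambda>1-1/s$. By (7), nonheavy pairs have $\omega\le4tR/q\le\eta(s,s+h)$. So Lemma 8 partitions the heavy graph on the support into $s$ parts. Let their weights be $y_1,\dots,y_s$.

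Let $F$ have at most $h$ vertices and fewer than $P$ edges. Form $F^+$ by adding a $K_{s-1}$ completely joined to $F$, with all new bundles of size $P$. Then $e(F^+)\le R$. We use two properties of this construction.

* A rainbow image of $F$ inside one of our parts extends greedily to a rainbow image of $F^+$, by Lemma 8.
* In a rainbow copy of $F^+$ in a model, all the new bundles cross between parts. Hence $F$ lies inside one part.

Taking $F$ to be a bundle of size $b+1$, we see from (∗) that pairs inside our parts carry at most $b$ colours. Therefore
$$\lambda\le1-\Big(1-\frac{4tb}q\Big)\sum_i y_i^2\le1-\frac1s+\frac{4tb}{sq}.$$
If some $\kappa_\ell<|K_\ell|$, then (6) gives $\lambda>1-1/s+1/((t+1)q)$. This is impossible for $s>4t(t+1)b$.

So $\kappa_\ell=|K_\ell|$ for all $\ell$. These numbers sum to $q$, so (7) gives $|K_\ell|=w_\ell$. Rename the colours so that $K_\ell=C_\ell$. For each $\ell$, some pair carries all of $C_\ell$.

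**Step 3: palettes can be prescribed.** Let $F$ be as above, and suppose its bundle sizes have distinct subset sums. Suppose $F$ has a rainbow image inside one of our parts. We claim that $F$ has a rainbow copy inside a part of a model, with every bundle using the same palette as in the image.

Extend the image to $F^+$, and let $n_\ell\le R$ be the number of colours it uses from $C_\ell$. Add to $F^+$ disjoint bundles of sizes $w_\ell-n_\ell$, one for each $\ell$. The resulting multigraph has exactly $q$ edges. By Step 2 it has a rainbow image, so it has a rainbow copy in a model.

In that copy the added bundles use different palettes, since $2(w_1-R)>w_t$. The $\ell$th cannot use an earlier palette, since $w_\ell-R>w_{\ell-1}$. So it uses $C_\ell$. All $q$ colours are used, and hence the copy of $F^+$ uses exactly $n_\ell$ colours from $C_\ell$.

The bundles of $F^+$ outside $F$ have size $P$, and $e(F)<P$. Reducing modulo $P$ shows that $F$ uses equally many colours from $C_\ell$ in the image and in the copy. Distinctness of subset sums proves the claim.

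**Step 4: the final bound.** Apply Step 3 to a bundle of size $b_\ell+1$. It shows that an inside pair using $C_\ell$ carries at most $b_\ell$ colours, and so has $N\omega\le\beta_\ell$.

Call such a pair *visible*, with label $\ell$, if it carries at least $m$ colours. Invisible inside pairs have $N\omega\le1$. Every clique of visible pairs is admissible. Indeed, given a forbidden labelled clique, we could apply Step 3 to it with bundle sizes $1,2,4,\dots$, because $m\ge2^{h^2}$.

Within one part, increase $N\omega$ to $\beta_\ell$ on visible pairs with label $\ell$, and to $1$ on invisible pairs and on the diagonal. Moving weight between the ends of an invisible pair changes the resulting quadratic form linearly. By the usual Motzkin–Straus shifting argument, its maximum over probability vectors is attained on a visible clique. By (V1), this maximum is at most $\Lambda$. Consequently
$$\lambda\le1-(1-\Lambda/N)\sum_i y_i^2\le t\theta,$$
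contradicting (6). ∎

### 4.2 Adding colours

Put $\tau=\theta^{-1/2}\le t$, so that $T_k=k-q+\tau$. For $k\ge q$, take a model from Lemma 9 on about $\tau a$ vertices. Add $k-q$ disjoint cliques of order $a$, each in its own new colour. This system has no rainbow copy of a member of $\mathcal B$, since every component of such a copy would have to lie in the model. Every colour has density $T_k^{-2}+o(1)$.

We need a robust form of the optimality of this construction.

**Lemma 10.** Consider a clean system with $k\ge q$ colours and $n$ vertices. For real $a>0$, put
$$\Delta_c=\max\{0,\,1-2e(G_c)/a^2\},\qquad\Delta=\sum_c\Delta_c.$$
Then $n/a\ge T_k-11t\Delta$.

*Proof.* Regard the vertices as disjoint intervals of length $1/a$, with total measure $T=n/a$. Let $U_c$ be the union of the vertices incident with colour $c$. Then $\mu(U_c)\ge\sqrt{1-\Delta_c}\ge1-\Delta_c$.

A *block* is a set of at least two colours whose sets $U_c$ have a common point. A *packing* is a family of disjoint blocks. Every packing covers at most $q$ colours. Otherwise we could shrink it and obtain a rainbow image of a small star forest with $q+1$ or $q+2$ edges, contrary to (∗).

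The colours outside a maximal packing have disjoint sets $U_c$, so $T\ge k-q-\Delta$. This proves the lemma when $\Delta\ge1/10$. We may therefore assume that $\Delta<1/10$ and $T<T_k$.

Take a maximal family of disjoint blocks of size three, covering $q-j$ colours. For each other colour, choose a subset of $U_c$ of measure $1-\Delta_c$. No point lies in three of these subsets. The measures of their pairwise intersections therefore form a fractional matching on these colours, of total weight at least
$$k-q+j-\Delta-T\ge j-2t.$$
The matching number of a graph is at least $2/3$ of its fractional matching number, by half-integrality of optimal fractional matchings [11]. Adding such a matching to our family gives a packing. Hence $\frac43(j-2t)\le j$, that is, $j\le8t$.

Now choose a packing maximizing $3|S|-n_2$, where $S$ is its union and $n_2$ is its number of blocks of size two. By the previous paragraph, $3(q-|S|)+n_2\le24t$. So blocks of size at least three cover at least $q-48t$ colours. Let $Z$ be the union of the sets $U_c$ for these colours. By (∗), no pair carries more than $w_t$ colours. Hence
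$$\mu(Z)\ge\sqrt{(q-48t-1)/w_t}\ge\tau-\tfrac14.$$
The last inequality holds because both the square root and $\tau$ approach $\sqrt t$ as our parameters grow.

The sets $U_c$ with $c\notin S$ are disjoint from one another and from $Z$. Otherwise we could form a new block of size two, increasing $|S|$ while increasing $n_2$ by at most two. Thus
$$T\ge k-|S|-\Delta+\tau-\tfrac14,$$
which forces $|S|=q$.

Suppose $U_c$ meets $U_d$, where $c\notin S$ and $d\in S$. Then $d$ belongs to a block $\{d,d'\}$ of the packing. Replacing this block by $\{d,c\}$ gives another optimal packing. So $U_{d'}$ avoids $Z$ and all $U_{c'}$ with $c'\notin S\cup\{c\}$. There are two cases.

* If $U_{d'}$ avoids $U_c$, then $\mu(U_c\cup U_{d'})\ge2-\Delta$.
* If $U_{d'}$ meets $U_c$, then by symmetry $U_d$ also avoids $Z$ and those sets $U_{c'}$. By optimality, $\{c,d,d'\}$ is not a block. So $\mu(U_c\cup U_d\cup U_{d'})\ge(3-\Delta)/2$.

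In either case
$$T\ge(k-q-1-\Delta)+(\tau-\tfrac14)+(3-\Delta)/2>T_k,$$
a contradiction.

Therefore $Y=\bigcup_{d\in S}U_d$ avoids every $U_c$ with $c\notin S$. Lemma 9, applied to the colours of $S$ on $Y$, gives $\theta\mu(Y)^2\ge1-\Delta$. Hence $T\ge k-q-\Delta+\tau(1-\Delta)\ge T_k-11t\Delta$. ∎

### 4.3 One forbidden multigraph

Let $F_1,\dots,F_p$ be disjoint copies of the members of $\mathcal B$. Let $F_0$ consist of two further disjoint single edges. Put $Y=\bigcup_{i=0}^pV(F_i)$ and $r=2|Y|$.

Call a map $\phi:Y\to[r]$ *good* if at least one of the following holds:

* $\phi$ is constant on some $F_i$ with $i\ge1$;
* $\phi$ is constant on each edge of $F_0$, with different values on the two edges.

We construct a simple graph $H_0$, containing $Y$ as an independent set, such that exactly the good maps extend to proper $r$-colourings of $H_0$. This is a standard list-colouring construction. Start with a new clique $K_r$. Goodness is invariant under permutations of $[r]$, so we may regard the colours on this clique as fixed. Joining a new vertex to part of the clique then prescribes its list of available colours.

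For each map $\phi$ that is not good, choose an injection $\chi:Y\to[r]\setminus\phi(Y)$. For each $y\in Y$, add a neighbour $y'$ of $y$ with list $\{\phi(y),\chi(y)\}$. Add a common neighbour of all the $y'$ with list $\chi(Y)$.

The colouring $\phi$ forces every $y'$ to receive $\chi(y)$, so it does not extend. A colouring that differs from $\phi$ at some $y$ does extend to this gadget: give $y'$ colour $\phi(y)$, give the common neighbour colour $\chi(y)$, and colour the rest from their lists. This completes $H_0$.

**Let $H$ consist of $F_0,\dots,F_p$ together with $H_0$, each edge of $H_0$ having multiplicity $q+1$.**

The multigraph $H$ is $(r+1)$-colourable. Take a good map that is injective on every $F_i$ with $i\ge1$, and extend it to $H_0$. Then give a new colour to one end of each edge of $F_0$.

*Proof of Theorem 7.* Put $\delta=T_k^{-2}$, and let $\pi$ be the right side of (5). By Cauchy–Schwarz,
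$$\pi=\max_x\Big(1-\sum_{i=1}^rx_i^2+\delta x_1^2\Big),\tag{8}$$
where $x$ ranges over probability vectors.

**Lower bound.** Take $r$ parts in the optimal proportions. Put all $k$ colours on crossing pairs, the construction of Section 4.2 inside the first part, and nothing inside the other parts. Every colour has density $\pi+o(1)$.

In a rainbow copy of $H$, all bundles of $H_0$ would cross between parts. The parts would therefore induce a good map on $Y$. This is impossible, since only the first part contains edges and it has no rainbow member of $\mathcal B$.

**Upper bound.** Put $E=e(H)$, $\rho=1-1/r$ and $\eta=\frac12\eta(r,|V(H)|)$. Let $k$ be large enough that $T_k>22tE/\eta$ and $k\ge q+2E/\eta$.

Suppose $\pi_k^*(H)>\pi$. Then there is a system on an arbitrarily large number $n$ of vertices that has no rainbow image of $H$, and in which every colour has density greater than $\pi\ge\rho$.

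Let $G$ be the graph of pairs carrying at least $E$ colours. Since $H$ is $(r+1)$-colourable, $G$ is $K_{r+1}$-free. Summing the densities gives
$$2e(G)\ge(\rho-E/k)n^2\ge(\rho-\eta/2)n^2.$$

Choose a vertex set $V'$ maximizing $2e(G[V'])-(\rho-\eta)|V'|^2$. Write $n'=|V'|$ and $D=n^2-n'^2$. Comparison with the whole vertex set shows that $n'^2\ge\eta n^2/2$. It also shows that at most $(\rho-\eta)D$ ordered pairs not contained in $V'$ are edges of $G$.

Comparison with one-vertex deletions shows that $G[V']$ has minimum degree at least
$$(\rho-\eta)(n'-\tfrac12)\ge(\rho-2\eta)n'.$$
Lemma 8 therefore partitions $V'$ into parts $V_1,\dots,V_r$. Let their sizes be $n_1,\dots,n_r$.

Every part is clean, and there are no two edges of different colours inside two different parts. Indeed, either violation gives a rainbow image of some $F_i$. Define $\phi$ on $F_i$ by the parts containing its image, and define it injectively on each other $F_j$. This map is good, so it extends to a proper colouring of $H_0$. Every edge of $H$ outside $F_i$ now joins different colour classes and has an end outside $F_i$. Lemma 8 lets us map the remaining vertices one at a time so that all these edges go to edges of $G$. Choosing colours greedily gives a rainbow image of $H$, a contradiction.

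Let $I_c$ count the ordered pairs inside parts that carry $c$. Let $J_c$ count the ordered pairs that carry $c$, are not edges of $G$, and are not contained in $V'$. Then $\sum_cJ_c\le ED$, and
$$\pi n^2<n'^2-\sum_i n_i^2+I_c+(\rho-\eta)D+J_c.$$
Using (8) and $\pi\ge\rho$, we obtain
$$I_c>\delta n_j^2+\eta D-J_c\qquad\text{for all }c,j.\tag{9}$$

At most $E/\eta$ colours have $J_c>\eta D$, so at least two colours occur inside parts. If two parts contained edges, all inside edges would have the same single colour. Hence all inside edges lie in one part, say $V_1$.

Choose $\varepsilon>0$ so small that $a^2:=\delta n_1^2+\eta D+\varepsilon$ satisfies $I_c\ge a^2-J_c$ for every $c$. This is possible by (9). Put $y=(\eta D+\varepsilon)/a^2>0$, and apply Lemma 10 to the system on $V_1$. We have $\Delta\le ED/a^2\le Ey/\eta$, so
$$T_k-\frac{11tE}{\eta}\,y\ \le\ \frac{n_1}{a}\ =\ T_k\sqrt{1-y}\ \le\ T_k-\frac{T_k}2\,y.$$
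This contradicts $T_k>22tE/\eta$. Hence $\pi_k^*(H)=\pi$. ∎
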